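\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\str}{\mathbf}
\newcommand{\one}{\mathtt 1}
\newcommand{\bin}[1]{\llbracket#1\rrbracket}
\newcommand{\QQ}{\mathcal Q}

\begin{document}

\title[Representing $L^p$]{Representing $L^p$: a short proof of\\ Steinberg's equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits Steinberg's second-order representation of $L^p(\Omega)$, whose names provide integrals over dyadic boxes and have an $L^p$-modulus as their length.
It gives a short proof that this representation is computably equivalent to the Cauchy representation, in every dimension and for all $1\le p<\infty$.

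One translation rests on the observation that the code lengths in a Cauchy name already bound a modulus.
The other reads off the integrals over a single grid and is verified by one pointwise inequality.
The same inequality yields an exponential time bound for the norm and the upper bound in the quantitative Fr\'echet-Kolmogorov Theorem, for which mollifiers and an auxiliary representation were originally used.
\end{abstract}

\maketitle

\section{Introduction}

A computation on an integrable function cannot ask for its values at points.
In computable analysis such a function is therefore usually given by a rapidly converging sequence of step functions.
This is the Cauchy representation.
It is ill suited for complexity theory, since even a simple function may need exponentially many steps to be approximated well.

Working in the framework of Kawamura and Cook \cite{KC12}, Steinberg \cite{Ste17} proposed a different representation $\xi_p$.
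Its names answer queries for integrals over boxes, and their length tells how far the function may be shifted without changing much in $L^p$.
Integration then takes polynomial time.
The main theorem about $\xi_p$ \cite[Theorem 3.8]{Ste17} says that the notion of computability stays the same: $\xi_p$ is computably equivalent to the Cauchy representation.

The original proof smooths the function, estimates the error of the smoothing, finds a modulus of continuity of the smoothed function and finally samples it on a second, finer grid.
As a result the modulus gets applied to its own values.
A substantial part of the last section of \cite{Ste17} serves to remove this iteration.
The present paper shows that the smoothing can be dropped altogether.

\subsection*{Content and organization of this paper}

The rest of this section fixes notation and recalls the two representations.
Section~\ref{sec:equivalence} proves their equivalence (Theorem~\ref{thm:main}).
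Each translation needs one lemma: Lemma~\ref{lem:shift} bounds the effect of a shift on a step function by the length of its code, and Lemma~\ref{lem:approx} bounds the error of a step function assembled from approximate integrals.
Beyond these, the only inequalities used are those of H\"older and Minkowski.

For an irregular domain it matters whether a step function is compared with $f$ on $\RR^d$ or only on $\Omega$, a distinction not drawn in \cite{Ste17}.
With the first convention the theorem holds for every bounded measurable $\Omega$.
Proposition~\ref{prop:domain} determines exactly the domains for which it holds with the second.
Section~\ref{sec:consequences}, which is not needed for the main theorem, applies Lemma~\ref{lem:approx} to the norm and to metric entropy.

\subsection*{Sources and further readings}

Background on representations can be found in \cite{Wei00}, on real complexity theory in \cite{Ko91,KC12}.

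That averages over grid cells approximate a function at a rate given by its $L^p$-modulus is classical, and no novelty is claimed for this fact.
In one dimension it belongs to the theory of Haar series \cite{Uly64,Gol72}.
In any dimension it is the heart of Hanche-Olsen and Holden's proof of the Kolmogorov-Riesz Theorem \cite[Theorem 5]{HH10}.
Lemma~\ref{lem:approx} is a pointwise variant of their calculation.
The three-term estimate in the proof of Proposition~\ref{prop:easy} is standard and also appears in \cite{Ste17}.
Taking a bound on lengths as a modulus is in the spirit of \cite[Theorem 2.19]{Ko91}.

Schr\"oder and Steinberg \cite[Theorem A.20]{SS17} relate $\xi_p$ on $[0,1]$ to the Haar system, again by means of the smoothing lemmas.
The closest work is by Bacho and Ziegler \cite{BZ25} and by Bacho, Selivanova and Ziegler \cite[Theorem 7]{BSZ26}.
On the circle and for $1<p<\infty$ they bound the $L^p$-modulus and the rate of approximation by step functions in terms of each other.
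This is the analytic content of the theorem in that setting.
Their estimates are sharper than the theorem requires, and the argument below gives up sharpness for simplicity in two places.
First, the approximation error is dominated pointwise before any norm is taken.
Thus no $p$-th powers have to be summed over cells, and rounding errors enter the same line.
Second, the opposite direction needs no grid, no rate of approximation and no normalization of $f$: the length of a code replaces all of these parameters.

\subsection*{Basic notational conventions}

Let $\Sigma^*$ be the set of binary strings, $\NN$ the positive integers written in binary and $\omega$ the non-negative integers written in unary.
Tuples of strings are formed and decomposed in polynomial time, and a tuple is at least as long as each of its entries.
As in \cite{Ste17}, a dyadic number is coded by its sign and binary expansion, and $\bin{\str a}$ is the number with code $\str a$.
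Exact arithmetic takes polynomial time, a code of length $s$ denotes a number of absolute value at most $2^s$, and each code can be padded to any greater length.
For codes $\str a,\str b$ of dyadic vectors, $[\str a,\str b]$ is the axis-parallel \textbf{dyadic box} with these corners.

A \textbf{step function} is a finite sum $\sum_i c_i\chi_{B_i}$ with dyadic numbers $c_i$ and dyadic boxes $B_i$.
Its code is the list of the coefficients and corners.
If this code has length $s$, then
\begin{equation}\label{eq:code}
	\sum\nolimits_i|c_i|\le s2^s\le 2^{2s}\quad\text{and all edges of the $B_i$ have length at most $2^{s+1}$.}
\end{equation}

Throughout, $1\le p<\infty$ and $\Omega\subseteq\RR^d$ is bounded and measurable.
The Lebesgue measure is $\lambda$, the norm of $L^p(\RR^d)$ is $\|\cdot\|_p$, and $|h|$ is the maximum norm of a vector.
For $f\in L^p(\Omega)$ let $\tilde f$ be its extension by zero, and let $\tau_h u:=u(\cdot+h)$.
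Fix $r\in\omega$ such that
\[ \Omega\subseteq W:=[-2^r,2^r]^d,\quad\text{and set}\quad R:=d(r+1). \]
Then $\lambda(W)=2^R$, and therefore, using H\"older's inequality for the second estimate,
\begin{equation}\label{eq:window}
	\|\chi_W\|_p\le 2^R\quad\text{and}\quad\int_W|u|\dd\lambda\le 2^R\|u\|_p.
\end{equation}
Minkowski's inequality is also used in its integral form \cite[Theorem 6.19]{Fol99}: For a Borel set $H\subseteq\RR^d$ and a non-negative Borel function $F$ on $\RR^d\times H$,
\begin{equation}\label{eq:minkowski}
	\Big\|\int_H F(\cdot,h)\dd h\Big\|_p\le\int_H\|F(\cdot,h)\|_p\dd h.
\end{equation}

\subsection{Representations}

A \textbf{representation} of a set $X$ is a partial surjection from the string functions $\varphi:\Sigma^*\to\Sigma^*$ onto $X$.
The preimages of a point are its \textbf{names}.
A \textbf{translation} between two representations turns each name in the first into a name of the same point in the second.
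The representations are \textbf{computably equivalent} if oracle Turing machines compute translations in both directions.

The \textbf{length} of $\varphi$ is the function $|\varphi|(n):=\max\{|\varphi(\str a)|:|\str a|\le n\}$.
A machine with oracle $\varphi$ and input $\str c$ runs in \textbf{polynomial time} if its number of steps is bounded by an expression built from $|\str c|$ and constants by addition, multiplication and application of $|\varphi|$.
One calls $\varphi$ \textbf{length-monotone} if $|\str a|\le|\str b|$ implies $|\varphi(\str a)|\le|\varphi(\str b)|$.
In this case $|\varphi|(n)=|\varphi(\one^n)|$ is available through one query.

\subsection{Representing $L^p$}

The first two definitions are from \cite[Section 3]{Ste17}.

\begin{defi}
A function $\mu:\omega\to\omega$ is an \textbf{$L^p$-modulus} of $f\in L^p(\Omega)$ if $\mu(n)\ne0$ implies $\mu(n+1)>\mu(n)$, and if for all $n\in\omega$ and $h\in\RR^d$
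\[ |h|\le2^{-\mu(n)}\quad\Rightarrow\quad\|\tilde f-\tau_h\tilde f\|_p<2^{-n}. \]
\end{defi}

\begin{defi}
A length-monotone $\varphi$ is a \textbf{$\xi_p$-name} of $f\in L^p(\Omega)$ if $|\varphi|$ is an $L^p$-modulus of $f$ and for all dyadic boxes $[\str a,\str b]$ and $n\in\NN$
\[ \Big|\int_{[\str a,\str b]}\tilde f\dd\lambda-\bin{\varphi(\langle\str a,\str b,\one^n\rangle)}\Big|<2^{-n}. \]
\end{defi}

\begin{defi}\label{def:cauchy}
A string function $\varphi$ is a name of $f\in L^p(\Omega)$ in the \textbf{Cauchy representation} if for each $n\in\NN$ the string $\varphi(n)$ codes a step function $g_n$ with $\|\tilde f-g_n\|_p<2^{-n}$.
\end{defi}

\section{Equivalence to the Cauchy representation}\label{sec:equivalence}

\begin{thm}[equivalence]\label{thm:main}
For $1\le p<\infty$ and every bounded measurable $\Omega\subseteq\RR^d$, the representation $\xi_p$ is computably equivalent to the Cauchy representation of $L^p(\Omega)$.
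The translation to $\xi_p$ runs in polynomial time.
\end{thm}

The exponent $p$ need not be computable.
The two translations are Propositions~\ref{prop:easy} and~\ref{prop:hard}.

\subsection{From code lengths to a modulus}

\begin{lem}[shifts]\label{lem:shift}
If a step function $g$ has a code of length $s$, then for all $h\in\RR^d$
\[ \|g-\tau_hg\|_p\le2^{2d(s+1)}|h|^{1/p}. \]
\end{lem}

\begin{proof}
Let $B$ be one of the boxes of $g$.
If exactly one of $x$ and $x+h$ lies in $B$, then some coordinate crosses a face of $B$.
This confines $x$ to one of $2d\le2^d$ slabs, each of volume at most $2^{(s+1)(d-1)}|h|$ by \eqref{eq:code}.
Hence $\|\chi_B-\tau_h\chi_B\|_p\le2^{d+(s+1)(d-1)}|h|^{1/p}$.
Sum over the boxes, using \eqref{eq:code} and $2s+d+(s+1)(d-1)\le2d(s+1)$.
\end{proof}

\begin{prop}\label{prop:easy}
The Cauchy representation translates to $\xi_p$ in polynomial time.
\end{prop}

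\begin{proof}
Let $\varphi$ be a Cauchy name of $f$ with step functions $g_j$, and set
\[ t(n):=n+1+\sum_{j=1}^{n+R+1}|\varphi(j)|. \]
This function is strictly increasing and computable from $\varphi$ in polynomial time.
If $|h|\le2^{-3dp\,t(n)}$, then Lemma~\ref{lem:shift}, applied to $g_{n+2}$ with $s+1\le t(n)$, gives
\[ \|\tilde f-\tau_h\tilde f\|_p\le2\|\tilde f-g_{n+2}\|_p+\|g_{n+2}-\tau_hg_{n+2}\|_p<2^{-n-1}+2^{-d\,t(n)}\le2^{-n}. \]
So $\mu:=Ct^C$ is an $L^p$-modulus of $f$ for every integer $C\ge3dp$.

On input $\str c=\langle\str a,\str b,\one^n\rangle$ let the machine compute the dyadic number $\int_{[\str a,\str b]\cap W}g_{n+R}\dd\lambda$.
By \eqref{eq:window} it differs from $\int_{[\str a,\str b]}\tilde f\dd\lambda$ by at most $2^R\|\tilde f-g_{n+R}\|_p<2^{-n}$.
On inputs of any other form take the number zero.
In both cases a code is obtained in polynomial time from strings of total length at most $t(|\str c|)$.
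For a large enough $C$, independent of $\varphi$ and $\str c$, it is therefore no longer than $\mu(|\str c|)$.
The machine pads it to exactly this length and returns it.
The resulting string function is length-monotone and has length $\mu$, so it is a $\xi_p$-name of $f$.
\end{proof}

\subsection{From integrals to a step function}

Let $\QQ_m$ be the set of the $2^{dm+R}$ dyadic cubes of edge length $2^{-m}$ that tile $W$.

\begin{lem}[approximation]\label{lem:approx}
Let $\mu$ be an $L^p$-modulus of $f$, let $n\in\omega$ and set
\[ m:=\mu(n+d+1),\qquad k:=dm+n+R+1. \]
If $\big|q_Q-\int_Q\tilde f\dd\lambda\big|\le2^{-k}$ for each $Q\in\QQ_m$, then $g:=2^{dm}\sum_{Q\in\QQ_m}q_Q\chi_Q$ satisfies $\|\tilde f-g\|_p<2^{-n}$.
\end{lem}

\begin{proof}
Take a Borel representative of $\tilde f$ and let $H:=[-2^{-m},2^{-m}]^d$.
For $x$ in the interior of a cube $Q\in\QQ_m$, the value $\tilde f(x)-g(x)$ is within $2^{dm-k}$ of $2^{dm}\int_Q(\tilde f(x)-\tilde f(y))\dd y$, and $Q\subseteq x+H$.
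Outside of $W$ both $\tilde f$ and $g$ vanish.
Thus for almost all $x\in\RR^d$
\[ |\tilde f(x)-g(x)|\le2^{dm}\int_H|\tilde f(x)-\tilde f(x+h)|\dd h+2^{dm-k}\chi_W(x). \]
Take norms.
By \eqref{eq:minkowski}, \eqref{eq:window} and $2^{dm}\lambda(H)=2^d$,
\[ \|\tilde f-g\|_p\le2^{dm}\int_H\|\tilde f-\tau_h\tilde f\|_p\dd h+2^{dm-k+R}<2^d\,2^{-n-d-1}+2^{-n-1}=2^{-n}.\qedhere \]
\end{proof}

\begin{prop}\label{prop:hard}
The representation $\xi_p$ computably translates to the Cauchy representation.
\end{prop}

\begin{proof}
Given a $\xi_p$-name $\varphi$ and the input $n$, find the numbers $m$ and $k$ of Lemma~\ref{lem:approx} for $\mu=|\varphi|$.
For each cube $Q=[\str a,\str b]$ in $\QQ_m$ set $q_Q:=\bin{\varphi(\langle\str a,\str b,\one^k\rangle)}$, and return a code of $g$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The role of the domain}

Call $\varphi$ a \textbf{restricted Cauchy name} of $f$ if its step functions only satisfy $\|\tilde f-g_n\chi_\Omega\|_p<2^{-n}$.
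Every Cauchy name is a restricted one, so Proposition~\ref{prop:hard} holds for restricted names as well.
The other translation needs information about $\Omega$.

\begin{prop}[domains]\label{prop:domain}
The representation by restricted Cauchy names is computably equivalent to $\xi_p$ if and only if $\chi_\Omega$ has a computable Cauchy name.
Relative to a Cauchy name of $\chi_\Omega$ the equivalence holds for every $\Omega$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} one may replace $\xi_p$ with the Cauchy representation.
The constant sequence $\chi_W$ is a computable restricted name of $\chi_\Omega$, and a computable translation turns it into a computable Cauchy name.

Conversely let $(u_j)$ be the step functions of a Cauchy name of $\chi_\Omega$, and $(g_j)$ those of a restricted name of $f$.
On input $n$ let $s$ be the length of the code of $g:=g_{n+1}$, and return the step function $gu$ with $u:=u_{2s+n+1}$.
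Since $|g|\le2^{2s}$ by \eqref{eq:code},
\[ \|\tilde f-gu\|_p\le\|\tilde f-g\chi_\Omega\|_p+2^{2s}\|\chi_\Omega-u\|_p<2^{-n}.\qedhere \]
\end{proof}

The condition holds, for example, for $[0,1]^d$ and all finite unions of dyadic boxes.
It fails for $\Omega=[0,\alpha]$ with an incomputable $\alpha>0$, because a name of $\chi_\Omega$ computes $\alpha$.
So a statement for all bounded measurable domains has to be read with Definition~\ref{def:cauchy}.
This is also the convention that the translation to $\xi_p$ in \cite{Ste17} tacitly uses.

\section{Metric entropy and the norm}\label{sec:consequences}

Both applications need a bound on the integrals in Lemma~\ref{lem:approx}.
It comes from the telescoping argument of \cite[Lemma 3.4]{Ste17}.
Let $e$ be a coordinate unit vector.
The shift by $2^{r+1}e$ moves $W$ off itself up to a null set, and is composed of $2^{r+1+m}$ shifts by $2^{-m}e$.
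Hence, with $m=\mu(n+d+1)$,
\[ \|\tilde f\|_p\le\|\tilde f-\tau_{2^{r+1}e}\tilde f\|_p<2^{r+1+m}\,2^{-n-d-1}\le2^{R+m-n-2}. \]
By \eqref{eq:window} this implies
\begin{equation}\label{eq:size}
	\Big|\int_Q\tilde f\dd\lambda\Big|<2^{2R+m-n-2}\quad\text{for all }Q\in\QQ_m.
\end{equation}

\subsection{The Fr\'echet-Kolmogorov Theorem}

Let $K^p_l\subseteq L^p(\Omega)$ be the set of functions with $L^p$-modulus $l$.
Its \textbf{metric entropy} $|K^p_l|(n)$ is the least $j\in\omega$ such that $2^j$ balls of radius $2^{-n}$ cover it.

\begin{cor}[entropy]
With $m:=l(n+d+1)$ it holds that
\[ |K^p_l|(n)\le2^{dm+R}\big((d+1)m+3R\big). \]
In particular $|K^p_l|(n)\le2^{2l(n+2)+3}$ for $\Omega=[0,1]$.
\end{cor}

\begin{proof}
In Lemma~\ref{lem:approx} obtain $q_Q$ by rounding $\int_Q\tilde f\dd\lambda$ towards zero to a multiple of $2^{-k}$.
By \eqref{eq:size} the integer $2^kq_Q$ has absolute value below $2^{(d+1)m+3R-1}$.
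This leaves at most $2^{(d+1)m+3R}$ choices on each of the $2^{dm+R}$ cubes.
The restrictions to $\Omega$ of the resulting functions $g$ are the centers of a cover.
For $\Omega=[0,1]$ take $r=0$, so that $R=1$, and use $2m+3\le2^{m+2}$.
\end{proof}

This contains the upper bounds of \cite[Theorems 5.13 and 5.24]{Ste17}, and it does not rely on the Arzel\`a-Ascoli Theorem.

\subsection{Computing the norm}

Two further conventions of \cite{Ste17} matter here.
An oracle writes its answer in one step.
Moreover, the first $O(j+k+1)$ symbols of a code determine its value up to $2^{-k}$, provided the absolute value is at most $2^j$.

\begin{cor}[norm]
Relative to $p$, the norm of $f$ can be computed up to $2^{-n}$ from a $\xi_p$-name $\varphi$ in time $2^{dm}\operatorname{poly}(m+n)$, where $m:=|\varphi|(n+d+2)$.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem:approx} with $n+1$ in place of $n$.
For each cube ask for the integral with precision $2^{-k-1}$ and read the answer only up to an error of $2^{-k-1}$.
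By \eqref{eq:size} this yields valid numbers $q_Q$ with $O(m+n+1)$ digits, each in time polynomial in $m+n$.
The norm of $f$ differs by less than $2^{-n-1}$ from
\[ \|g\|_p=\Big(2^{-dm}\sum_{Q\in\QQ_m}|2^{dm}q_Q|^p\Big)^{1/p}. \]
Approximate each summand by a non-negative dyadic number up to $2^{-\lceil p\rceil(n+2)-R}$.
Since $|a^{1/p}-b^{1/p}|\le|a-b|^{1/p}$ for $a,b\ge0$, this changes the root by at most $2^{-n-2}$.
Finally evaluate the root up to $2^{-n-2}$.
Relative to $p$, each power and the root take time polynomial in $m+n$.
\end{proof}

The modulus is not iterated in this bound.
In \cite[Theorem 5.23]{Ste17} a bound of this kind is proven for an auxiliary representation built from mollifiers.
The corollary shows that $\xi_p$ itself, which also has polynomial-time integration, already achieves it.

\section*{Conclusion}

The equivalence theorem comes down to two facts: a shift changes a box only near its faces, and a grid cell lies in a small cube around each of its points.
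The second fact also accounts for the bounds on metric entropy and on the complexity of the norm.
The machine that uses it does not depend on $p$ at all, and the machine for the opposite translation only needs an integer bound on $p$.

The price for the short argument is a wasteful modulus in Proposition~\ref{prop:easy}.
Where tight relations between moduli and rates of approximation matter, the estimates of \cite{BZ25,BSZ26} are the better tool.
The results of \cite{Ste17} on the singular representation and on Sobolev spaces, and its lower bound on the entropy, are separate statements and have not been reproven here.

\begin{thebibliography}{BSZ26}

\bibitem[BSZ26]{BSZ26}
Aras Bacho, Svetlana Selivanova, and Martin Ziegler.
Complexity theory for integrable functions.
arXiv:2601.17078, 2026.

\bibitem[BZ25]{BZ25}
Aras Bacho and Martin Ziegler.
Second-order parameterizations for the complexity theory of integrable functions.
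arXiv:2506.11210, 2025.

\bibitem[Fol99]{Fol99}
Gerald B. Folland.
\emph{Real analysis}.
Wiley, New York, second edition, 1999.

\bibitem[Gol72]{Gol72}
B.~I. Golubov.
Best approximations of functions in the $L_p$ metric by Haar and Walsh polynomials.
\emph{Math. USSR-Sb.}, 16(2):265--285, 1972.

\bibitem[HH10]{HH10}
Harald Hanche-Olsen and Helge Holden.
The Kolmogorov--Riesz compactness theorem.
\emph{Expo. Math.}, 28(4):385--394, 2010.
arXiv:0906.4883.

\bibitem[KC12]{KC12}
Akitoshi Kawamura and Stephen Cook.
Complexity theory for operators in analysis.
\emph{ACM Trans. Comput. Theory}, 4(2), Article 5, 2012.

\bibitem[Ko91]{Ko91}
Ker-I Ko.
\emph{Complexity theory of real functions}.
Birkh\"auser, Boston, 1991.

\bibitem[SS17]{SS17}
Matthias Schr\"oder and Florian Steinberg.
Bounded time computation on metric spaces and Banach spaces.
arXiv:1701.02274, 2017.

\bibitem[Ste17]{Ste17}
Florian Steinberg.
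Complexity theory for spaces of integrable functions.
\emph{Log. Methods Comput. Sci.}, 13(3:21):1--39, 2017.
arXiv:1612.06419.

\bibitem[Uly64]{Uly64}
P.~L. Ul'yanov.
On Haar series.
\emph{Mat. Sb. (N.S.)}, 63(105):356--391, 1964.

\bibitem[Wei00]{Wei00}
Klaus Weihrauch.
\emph{Computable analysis}.
Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
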